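# Ext over finite regular monoids and joins of Green's posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberg computed Ext between the simple modules of a finite regular left duo monoid from its poset of principal right ideals. We remove the left duo hypothesis by using the posets of principal left and right ideals together. For every finite regular monoid we obtain a finite complex computing Ext in good characteristic. When the idempotents form a regular band, we obtain a closed formula in every characteristic, as a sum of equivariant cohomology groups of joins of posets. This hypothesis is optimal. We also extend Steinberg's presentation and Koszulity theorem for CW left regular bands of abelian groups to every regular monoid whose idempotents form a CW left regular band. The presentation holds over $\mathbb Z$.

## 1. Introduction

Monoids are finite, $k$ is a field, and modules are finite dimensional. We call $k$ *good* for $M$ if its characteristic divides the order of no maximal subgroup of $M$. For an idempotent $e$, we write $L_e$, $R_e$, $G_e$ for its $\mathscr L$-class, $\mathscr R$-class and maximal subgroup. Posets are identified with their order complexes. Augmented chains are denoted $\tilde C_\bullet$, so $\tilde H_{-1}(\emptyset)=k$.

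### 1.1 The best previous results

Margolis, Saliola and Steinberg [MSS1, MSS2] computed Ext between simple modules for left regular bands. Steinberg [S3, Theorem 2.5] extended this to regular *left duo* monoids, those with $mM\subseteq Mm$ for all $m$. Let $B$ be the band of idempotents, and let $V,W$ be simple with apexes $X<Y=Bf$. In good characteristic he proves
$$\operatorname{Ext}^n_{kM}(V,W)\cong \operatorname{Hom}_{kG_f}\big(\tilde H_{n-1}(\partial fB_{\ge X}),\,V^*\otimes W\big).$$
In general he obtains a spectral sequence.

For other regular monoids, [S2] treats the pairs in which $V$ is inflated from the group completion and $W$ is coinduced. For arbitrary bands, $\operatorname{Ext}^1$ is computed in [MS2]; see also [S4]. To my knowledge, no description of all Ext groups between simple modules was known even for bands.

The algebra of a CW left regular band is Koszul and has an explicit presentation [MSS2]. In 2026 Steinberg proved that this presentation holds over $\mathbb Z$ [S4]. With nontrivial subgroups, the corresponding results [S3, Theorems 3.16 and 4.5] require abelian subgroups, that $\mathscr R$ be a congruence on $M$, and an algebraically closed good field.

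### 1.2 New results

Let $M$ be regular and $V$ a left $kM$-module. For a principal right ideal $I=aM$, put $IV=aV$. For an idempotent $e$, put
$$T_e(V)_p=\bigoplus_{I_0\subsetneq\dots\subsetneq I_p=eM} I_0V,$$
summed over chains of principal right ideals. The differential is $\sum_{j<p}(-1)^jd_j$, where $d_j$ omits $I_j$. This is a complex of $kG_e$-modules. For a right module $U$, define $T'_e(U)$ dually, using principal left ideals. Sums over $e$ run over idempotent representatives of the $\mathscr J$-classes.

**Theorem A.** *Let $M$ be any finite regular monoid and let $V,W$ be any $kM$-modules.*

1. *There is a spectral sequence converging to $\operatorname{Ext}^*_{kM}(V,W)$ whose $E_1$-page in total degree $n$ is $\bigoplus_e \operatorname{Tor}_n^{kG_e}(T'_e(W^*),T_e(V))^*$.*
2. *If $k$ is good, $\operatorname{Ext}^n_{kM}(V,W)$ is dual to the $n$th homology of the finite complex*
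$$\bigoplus_e T'_e(W^*)\otimes_{kG_e}T_e(V).$$
*Its differential, which mixes the summands, is given explicitly in §2.*

Now let $M$ be *orthodox*: it is regular and its idempotents form a submonoid $B$. Let $m\mapsto\bar m$ be the map onto its maximal inverse quotient $S$, and let $\Lambda$ be the semilattice of idempotents of $S$. Every simple $kM$-module is a $kS$-module, and every $kS$-module has a canonical decomposition $V=\bigoplus_{x\in\Lambda}V_x$ (see §3).

For $e\in B$ and $x,y\le\bar e$, define posets, ordered by inclusion,
$$\mathsf R(x,e)=\{bM\subsetneq eM: b\in B,\ \bar b\ge x\},\qquad \mathsf L(y,e)=\{Mb\subsetneq Me: b\in B,\ \bar b\ge y\}.$$
The group $G_e$ acts by conjugation on the pairs $(x,y)$. The stabilizer $G_e(x,y)$ acts on the join $\mathsf L(y,e)*\mathsf R(x,e)$.

For a group $H$ acting on a simplicial complex $\Delta$, reduced equivariant cohomology is the hyper-Ext group $\tilde H^j_H(\Delta;N)=\operatorname{Ext}^j_{kH}(\tilde C_\bullet(\Delta),N)$. It equals $\operatorname{Hom}_{kH}(\tilde H_j(\Delta),N)$ when $|H|$ is invertible in $k$.

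A band is *regular* if $\mathscr R$ and $\mathscr L$ are congruences on it, or equivalently if it satisfies $efege=efge$. Left regular and right regular bands are examples.

**Theorem B.** *Let $M$ be a finite orthodox monoid and let $V,W$ be $kS$-modules.*

1. *If $B$ is a regular band, then over every field*
$$\operatorname{Ext}^n_{kM}(V,W)\cong\bigoplus_e\ \bigoplus_{(x,y)}\tilde H^{\,n-1}_{G_e(x,y)}\big(\mathsf L(y,e)*\mathsf R(x,e);\ \operatorname{Hom}_k(V_x,W_y)\big),\tag{1}$$
*where $(x,y)$ runs over representatives of the $G_e$-orbits of pairs with $x,y\le \bar e$.*
2. *If $B$ is not a regular band, then (1) fails, for $n=1$ and over every field, for some three-generated submonoid of $B$.*
3. *For any $B$, the right side of (1) is the $E_1$-page of Theorem A. Moreover, there are explicit finite pointed CW complexes $\Sigma(x,y)$ with an action of $G_y\times G_x$ such that*
$$\operatorname{Ext}^n_{kM}(V,W)\cong\operatorname{Hom}_{k[G_y\times G_x]}\big(\tilde H_n(\Sigma(x,y)),\operatorname{Hom}_k(V_x,W_y)\big)$$
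*whenever $k$ is good, $V$ and $W$ are simple, and $V_x,W_y\neq0$.*

Part 3 covers every band monoid over every field.

Part 1 contains Steinberg's theorem. If $B$ is left regular, then $\mathsf L(y,e)$ is the interval $[y,\bar e)$ of $\Lambda$. This is contractible unless $y=\bar e$, when it is empty. So in the left duo setting, for $X\le Y=Bf$, formula (1) reads
$$\operatorname{Ext}^n_{kM}(V,W)\cong\tilde H^{n-1}_{G_f}(\partial fB_{\ge X};V^*\otimes W),$$
and Ext vanishes if $X\not\le Y$. The hyper-Ext spectral sequence gives the spectral sequence statement in [S3]. In §5 we also determine Yoneda products in this setting, in good characteristic.

For the last theorem, let $\mathcal G$ be the groupoid with object set $\Lambda$ and one arrow $s:s^{-1}s\to ss^{-1}$ for each $s\in S$. For $x\le s^{-1}s$, write $s\cdot x=sxs^{-1}$, and write $s|x$ for the arrow $sx:x\to s\cdot x$.

Let $\mathcal K$ be the category with object set $\Lambda$ and
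$$\mathcal K(x,z)=\{s\in S: s^{-1}s=x,\ ss^{-1}\le z\},$$
with composition given by multiplication in $S$. Categories of this kind go back to Loganathan [Lo].

A left regular band $B$ is *CW* if each poset $\{bB:\bar b\ge x\}$ is the face poset of a regular CW complex. We write $x\lessdot y$ if $y$ covers $x$.

**Theorem C.** *Let $M$ be a finite regular monoid whose idempotents form a CW left regular band.*

1. *The ring $\mathbb ZM$ is obtained from $\mathbb Z\mathcal G$ by adjoining generators $a_{yx}=1_ya_{yx}1_x$ for $x\lessdot y$, subject only to*
$$s\,a_{yx}=a_{s\cdot y,\,s\cdot x}\,(s|x)\quad(s^{-1}s=y),\qquad \sum_{y:\,x\lessdot y\lessdot z}a_{zy}a_{yx}=0\quad(x,z\in\Lambda).\tag{2}$$
*In particular, $\mathbb ZM$ depends only on $S$.*
2. *If $k$ is any good field, then $kM$ is Koszul with degree zero part $k\mathcal G$, and $\operatorname{Ext}^*_{kM}(k\mathcal G,k\mathcal G)\cong k\mathcal K$. The minimal projective resolutions of all simple modules are given by (5) below.*

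This applies to Hsiao's monoid of ordered $G$-partitions for every finite group $G$, and to its semidirect product with the symmetric group.

## 2. Regular monoids: proof of Theorem A

Put $A=kM$. Number the $\mathscr J$-classes $J_1,\dots,J_r$ so that each $M_i=J_1\cup\dots\cup J_i$ is an ideal, and fix idempotents $e_i\in J_i$. We use stability: $\mathscr J$-equivalent elements that are $\mathscr R$-comparable are $\mathscr R$-equivalent, and dually.

Regard $kL_e$ as $Ae/k(Me\setminus L_e)$. It is free as a right $kG_e$-module. Dually we have $kR_e$. Put
$$\operatorname{Ind}_eQ=kL_e\otimes_{kG_e}Q,\qquad \operatorname{Ind}'_eP=P\otimes_{kG_e}kR_e.$$
Both functors are exact.

For a left module $V$, let
$$C_p(V)=\bigoplus_{I_0\subsetneq\dots\subsetneq I_p}I_0V.$$
Write its generators as symbols $[I_0,\dots,I_p;v]$, and call $I_p$ the *top*. A symbol with a repeated ideal is zero. With $d=\sum_{j=0}^p(-1)^jd_j$ and
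$$m[I_0,\dots,I_p;v]=[mI_0,\dots,mI_p;mv],$$
this is the normalized complex of a simplicial $A$-module. It extends to all modules a construction of [S2] for modules inflated from the group completion.

Let $F_iC(V)$ be the subcomplex spanned by the symbols with top contained in $M_i$. For a right module $U$, define $C'(U)$ and its filtration dually.

**Lemma 1.** *The map $[I;v]\mapsto v$ makes $C(V)$ a resolution of $V$. The map $a\otimes t\mapsto at$ is an isomorphism of complexes $\operatorname{Ind}_{e_i}T_{e_i}(V)\to \operatorname{gr}_iC(V)$.*

*Proof.* A $k$-linear contraction of the augmented complex is given by $v\mapsto[M;v]$ and
$$[I_0,\dots,I_p;v]\mapsto(-1)^{p+1}[I_0,\dots,I_p,M;v].$$

Put $e=e_i$. The quotient $\operatorname{gr}_iC(V)$ is the sum of the summands whose top is generated by an element of $J_i$. By stability, the face omitting the top vanishes in this quotient.

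For $a\in L_e$, choose $a'$ with $a'a=e$. Left multiplication by $a$ maps $eM$ bijectively onto $aM$ and $eV$ bijectively onto $aV$, with inverse $a'$. So it identifies $T_e(V)$ with the span of the symbols with top $aM$. The orbits $aG_e\subseteq L_e$ correspond bijectively to the $\mathscr R$-classes in $J_i$, so our map is bijective. It is $A$-linear because $ma\notin L_e$ implies $ma\in M_{i-1}$. ∎

For bounded complexes $P,Q$, let $P\otimes^{\mathbf L}_AQ$ denote the total complex of the unnormalized two-sided bar construction. Its homology is $\operatorname{Tor}^A(P,Q)$. It is exact in each variable and preserves quasi-isomorphisms. It is also functorial for algebra maps that need not preserve the identity.

The next lemma is a form of the usual orthogonality for stratified algebras; compare [MS1].

**Lemma 2.** *Let $e,f$ be idempotents. If they are not $\mathscr J$-equivalent, then $\operatorname{Ind}'_fP\otimes_A^{\mathbf L}\operatorname{Ind}_eQ$ is acyclic. If $e=f$, then the map*
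$$P\otimes^{\mathbf L}_{kG_e}Q\longrightarrow\operatorname{Ind}'_eP\otimes_A^{\mathbf L}\operatorname{Ind}_eQ$$
*induced by $kG_e\subseteq A$, $p\mapsto p\otimes e$ and $q\mapsto e\otimes q$ is a quasi-isomorphism.*

*Proof.* By exactness we may assume that $P,Q$ are modules. Taking free resolutions, we may assume that $P=kG_f$ and $Q=kG_e$.

The kernel $N$ of $Ae\to kL_e$ is spanned by a union of $\mathscr L$-classes. By regularity and stability, it is filtered by modules $kL_h$ with $h$ idempotent and $h<_{\mathscr J}e$.

We claim that $Ue=0$ implies $\operatorname{Tor}_*^A(U,kL_e)=0$. Indeed, $Uh=0$ for all $h\in MeM$. So $\operatorname{Tor}_*^A(U,N)=0$ by induction on the $\mathscr J$-order, while $\operatorname{Tor}_*^A(U,Ae)=Ue=0$. Dually, $fV=0$ implies $\operatorname{Tor}_*^A(kR_f,V)=0$.

Now $(kR_f)e\ne0$ forces $f\le_{\mathscr J}e$, and $f(kL_e)\neq0$ forces $e\le_{\mathscr J}f$. This proves the first assertion.

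If $e=f$, the claim gives $\operatorname{Tor}_*^A(kR_e,N)=0$. Hence $\operatorname{Tor}_*^A(kR_e,kL_e)=(kR_e)e=kG_e$, concentrated in degree zero. ∎

*Proof of Theorem A.* Put $U=W^*$, so that $\operatorname{Ext}^n_A(V,W)\cong\operatorname{Tor}^A_n(U,V)^*$. By Lemma 1, the complex $C'(U)\otimes^{\mathbf L}_AC(V)$ computes $\operatorname{Tor}^A(U,V)$.

Filter it by the $F_iC(V)$, and filter the $i$th quotient by the $F_jC'(U)$. By Lemmas 1 and 2, the pieces with $j\ne i$ are acyclic. The piece with $j=i$ has homology $\operatorname{Tor}^{kG_{e_i}}(T'_{e_i}(U),T_{e_i}(V))$. This proves part 1.

Suppose $k$ is good. Then Lemma 2 shows that higher Tor vanishes between modules filtered by induced modules. So the ordinary tensor product $C'(U)\otimes_AC(V)$ computes $\operatorname{Tor}^A(U,V)$, and tensoring is exact on both filtrations. The quotients of the filtration coming from $C(V)$ are
$$C'(U)\otimes_A\operatorname{gr}_iC(V)\cong \operatorname{gr}_iC'(U)\otimes_A\operatorname{gr}_iC(V)\cong T'_{e_i}(U)\otimes_{kG_{e_i}}T_{e_i}(V).$$
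Hence $t'\otimes t\mapsto t'\otimes t$ is an isomorphism of bigraded spaces
$$\bigoplus_eT'_e(U)\otimes_{kG_e}T_e(V)\longrightarrow C'(U)\otimes_AC(V).$$
This proves part 2. ∎

Explicitly, the differential is the usual signed sum of the faces of both factors. The faces that keep both tops stay in the summand of $e$. Consider the face $t'\otimes c$, where $c=[I_0,\dots,I_{p-1};v]$ is obtained by omitting the top $eM$. Choose a representative $f$ and $a\in L_f$ with $aM=I_{p-1}$, and choose $a'$ with $a'a=f$. Then $c=aa'c$, so
$$t'\otimes c=t'a\otimes a'c\in T'_f(U)\otimes_{kG_f}T_f(V).$$
The face omitting $Me$ is dual.

## 3. Orthodox monoids: proof of Theorem B(3)

From now on $M$ is orthodox. We use two standard facts.

* We have $\bar a=\bar b$ if and only if $a$ and $b$ have the same set of inverses [Ho, §6.2]. In particular, if $e,f\in B$ and $\bar e=\bar f$, then $efe=e$.
* The map $s\mapsto\sum_{x\le s^{-1}s}s|x$ is an isomorphism $kS\to k\mathcal G$ [S1, Chapter 9].

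Thus a $kS$-module is a representation $V=\bigoplus_xV_x$ of $\mathcal G$. An element $s\in S$ acts on $V_x$ as the arrow $s|x$ if $x\le s^{-1}s$, and as zero otherwise.

We also need the following observation and its dual.

**(†)** *If $a\,\mathscr R\,b$ and $a'$ is an inverse of both $a$ and $b$, then $aa'=ba'$.*

Indeed, both are idempotents that are $\mathscr R$-equivalent to $a$ and $\mathscr L$-equivalent to $a'$.

**Lemma 3.** *Let $e,f\in B$. Every arrow $s:\bar e\to\bar f$ of $\mathcal G$ has exactly one preimage in $fMe$. This preimage lies in $R_f\cap L_e$.*

*Proof.* If $\bar m=s$, then $fme$ is a preimage. Let $a\in fMe$ be any preimage and let $a'$ be an inverse of $a$. The idempotent $a'a$ maps to $\bar e$, so $e=ea'ae=ea'a$. Thus $a\in L_e$, and dually $a\in R_f$. If $b$ is another preimage in $fMe$, then (†) and its dual give $a=aa'a=ba'a=ba'b=b$. ∎

Consequently $M\to S$ induces a bijection on $\mathscr J$-classes and isomorphisms $G_e\cong G_{\bar e}$. Simple modules are classified by a regular $\mathscr J$-class and a simple module of its maximal subgroup [S1, Chapter 5]. So $kM$ and $kS$ have equally many simple modules, and every simple $kM$-module is a $kS$-module.

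Put $\sigma(aM)=\bar a\bar a^{-1}$. By the bijection on $\mathscr J$-classes and stability, $I\subsetneq I'$ implies $\sigma(I)<\sigma(I')$. For a $kS$-module $V$ we have $IV=\bigoplus_{x\le\sigma(I)}V_x$. Therefore
$$T_e(V)=\bigoplus_{x\le\bar e}\tilde C_{\bullet-1}(\mathsf R(x,e))\otimes V_x.$$
Together with its dual, this gives
$$T'_e(W^*)\otimes_kT_e(V)\cong\bigoplus_{x,y\le\bar e}\tilde C_{\bullet-1}\big(\mathsf L(y,e)*\mathsf R(x,e)\big)\otimes W_y^*\otimes V_x.$$

The group $G_e$ acts by $g(t'\otimes t)=t'g^{-1}\otimes gt$ and permutes these summands. Its hyperhomology with these coefficients is $\operatorname{Tor}^{kG_e}(T'_e(W^*),T_e(V))$. Shapiro's lemma and duality now give
$$\operatorname{Tor}_n^{kG_e}(T'_e(W^*),T_e(V))^*\cong\bigoplus_{(x,y)}\tilde H^{n-1}_{G_e(x,y)}\big(\mathsf L(y,e)*\mathsf R(x,e);\operatorname{Hom}_k(V_x,W_y)\big).\tag{3}$$
This identifies the $E_1$-page.

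We next construct $\Sigma(x,y)$. Let $L_x$ and $R_y$ denote Green's classes in $S$. Let $X_x$ be the pointed simplicial set whose $p$-simplices are a base point and the tuples
$$(I_0\subseteq\dots\subseteq I_p;\,s),\qquad s\in L_x,\quad ss^{-1}\le\sigma(I_0).$$
Faces omit an ideal and degeneracies repeat one. An element $m\in M$ sends this tuple to $(mI_0\subseteq\dots\subseteq mI_p;\bar ms)$ if $\bar ms\in L_x$, and to the base point otherwise. The group $G_x$ acts on the right. The reduced normalized chain complex of $X_x$ is $C(kL_x)$. Define $X'_y$ dually.

Let $\Sigma(x,y)$ be the realization of the pointed bisimplicial set
$$(q,p)\longmapsto\big((X'_y)_q\wedge(X_x)_p\big)\big/\big((\xi'm,\xi)\sim(\xi',m\xi)\big).$$
It has finitely many nondegenerate bisimplices, so it is a finite CW complex. Reduced linearization turns this quotient into a tensor product over $A$. Normalization commutes with that tensor product by right exactness. Hence the reduced cellular chain complex of $\Sigma(x,y)$ is $C'(kR_y)\otimes_AC(kL_x)$.

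If $V,W$ are simple and $V_x,W_y\ne0$, then $V\cong kL_x\otimes_{kG_x}V_x$ and $W^*\cong W_y^*\otimes_{kG_y}kR_y$. For good $k$, the proof of Theorem A therefore gives
$$\operatorname{Tor}_n^A(W^*,V)\cong W_y^*\otimes_{kG_y}\tilde H_n(\Sigma(x,y))\otimes_{kG_x}V_x.$$
Dualizing proves Theorem B(3). ∎

## 4. The closed formula and its optimality

Formula (1) resembles the Ext formulas of abstract Kazhdan–Lusztig theory [CPS]. Those rest on a parity condition, which we do not assume. Instead we construct a chain map that splits the filtration.

**Lemma 4.** *Suppose $\mathscr R$ is a congruence on $B$. If $a\,\mathscr R\,b$ in $M$ and $\bar a=\bar b$, then $aI=bI$ for every principal right ideal $I$.*

*Proof.* Let $a'$ be a common inverse. The idempotents $e=a'a$ and $f=a'b$ are both $\mathscr R$-equivalent to $a'$. So $ef=f$ and $fe=e$, and they are $\mathscr R$-equivalent in $B$. We have $a=ae$, and (†) gives $b=ba'b=af$.

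Write $I=hM$ with $h\in B$. Then $ehM=fhM$ by hypothesis. Hence $aI=aehM=afhM=bI$. ∎

For each $z\in\Lambda$, choose $e_z\in B$ mapping to $z$, in such a way that the representatives $e_i$ are among the choices. For an arrow $s:z\to z'$, let $\hat s$ be its preimage in $e_{z'}Me_z$. By uniqueness in Lemma 3, $s\mapsto\hat s$ respects composition. So
$$\bar C(V)=\bigoplus_{z\in\Lambda}T_{e_z}(V)$$
is a complex of representations of $\mathcal G$, with $s$ acting as $\hat s$. In other words, it is a complex of $kS$-modules. Splitting $\mathcal G$ into components gives
$$\bar C(V)=\bigoplus_i\operatorname{Ind}^S_{\bar e_i}T_{e_i}(V).\tag{4}$$
Let $F_i\bar C(V)$ be the sum of the first $i$ summands.

Let $\operatorname{pr}_z:C(V)\to T_{e_z}(V)$ be the linear projection killing the symbols whose top is not $e_zM$. Define
$$\pi:C(V)\to\bar C(V),\qquad \pi(c)=\sum_{z\in\Lambda}\operatorname{pr}_z(e_zc).$$

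**Lemma 5.** *Suppose $\mathscr R$ is a congruence on $B$ and $V$ is a $kS$-module. Then $\pi$ is a filtered $A$-linear chain map. Under Lemma 1 and (4), $\operatorname{gr}_i\pi$ is the map $a\otimes t\mapsto\bar a\otimes t$.*

*Proof.* Multiplication by $e_z$ is a chain map into the subcomplex of symbols with top contained in $e_zM$. On that subcomplex, $\operatorname{pr}_z$ is the quotient by the subcomplex of symbols with strictly smaller top. So $\pi$ is a chain map.

Let $m\in M$ and $s=\bar m$. We compare the $z'$-components of $\pi(mc)$ and $s\pi(c)$. If $z'\not\le ss^{-1}$, then $e_{z'}mM\subsetneq e_{z'}M$, and both components vanish.

Otherwise put $z=s^{-1}z's$, and let $u=s|z=z's$, an arrow $z\to z'$. The $z'$-component of $s\pi(c)$ is $\hat u\operatorname{pr}_z(e_zc)$. The elements $e_{z'}m$ and $\hat u$ both map to $u$, and both generate the right ideal $e_{z'}M$. They act equally on $V$ and, by Lemma 4, on principal right ideals. Hence
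$$\operatorname{pr}_{z'}(e_{z'}mc)=\operatorname{pr}_{z'}(\hat ue_zc)=\hat u\operatorname{pr}_z(e_zc).$$
The last equality holds because $\hat u$ maps $e_zM$ bijectively onto $e_{z'}M$. Thus $\pi$ is $A$-linear.

If a symbol $c$ has top $I$, then $\operatorname{pr}_z(e_zc)=0$ unless $z\le\sigma(I)$. So $\pi$ is filtered. Also, $\pi(t)\equiv t$ modulo $F_{i-1}\bar C(V)$ for $t\in T_{e_i}(V)$. The last assertion follows by $A$-linearity. ∎

*Proof of Theorem B(1).* Put $U=W^*$. Since $\mathscr L$ is also a congruence on $B$, the dual of Lemma 5 gives $\pi':C'(U)\to\bar C'(U)$. The maps $\pi'$, $A\to kS$ and $\pi$ induce a chain map
$$\Phi:\ C'(U)\otimes^{\mathbf L}_AC(V)\longrightarrow\bar C'(U)\otimes^{\mathbf L}_{kS}\bar C(V)$$
that respects the filtrations of both factors.

Apply Lemma 2 to both $M$ and $S$. For $j\neq i$, the $(j,i)$ graded pieces of the source and target are acyclic. For $j=i$, each receives a quasi-isomorphism from $T'_{e_i}(U)\otimes^{\mathbf L}_{kG_{e_i}}T_{e_i}(V)$. By Lemma 5, these two quasi-isomorphisms are compatible with $\Phi$.

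The filtrations are finite, so $\Phi$ is a quasi-isomorphism. By (4) and its dual, the target of $\Phi$ is the direct sum of its graded pieces. Therefore
$$\operatorname{Tor}^A_n(U,V)\cong\bigoplus_e\operatorname{Tor}_n^{kG_e}(T'_e(U),T_e(V)).$$
Now dualize and apply (3). ∎

For a band monoid, $S=\Lambda$. The simple modules $k_x$, for $x\in\Lambda$, are one-dimensional. The character $\chi_x(b)$ is $1$ if $\bar b\ge x$ and $0$ otherwise.

*Proof of Theorem B(2).* Passing to the opposite monoid interchanges the roles of $\mathscr R$ and $\mathscr L$. So we may assume that $\mathscr R$ is not a congruence on $B$. It is always a left congruence, so there are $e,f,h\in B$ with $e\,\mathscr R\,f$ but with $eh$ and $fh$ not $\mathscr R$-equivalent.

We work in the submonoid $N$ generated by $e,f,h$. Put $y=\bar e=\bar f$ and $x=y\bar h$. The semilattice of $N$ is $\{1,y,\bar h,x\}$, with minimum $x$. If $x=y$, then $eh\,\mathscr R\,e\,\mathscr R\,f\,\mathscr R\,fh$, a contradiction. Hence $x\lessdot y$.

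Thus $\mathsf R(x,e)$ is a discrete set, say of $\rho$ points. It contains the distinct points $ehN$ and $fhN$. Since $\mathsf L(y,e)$ is empty, formula (1) would give $\dim\operatorname{Ext}^1_{kN}(k_x,k_y)\ge\rho-1$.

This Ext group is the space of functions $D:N\to k$ satisfying
$$D(ab)=\chi_y(a)D(b)+D(a),$$
modulo the line spanned by the nonzero function $\chi_y-\chi_x$.

If $\chi_y(a)=1$, then $a=a^2$ gives $D(a)=0$, and so $D(ab)=D(b)$ for all $b$. If $\chi_y(a)=0$, then $D(ab)=D(a)$, so $D$ is constant on $aN$. In that case we also have $D(a)=D(ea)$ and $eaN\in\mathsf R(x,e)$.

So $D$ is determined by a function on $\mathsf R(x,e)$. This function satisfies the nontrivial condition $D(eh)=D(h)=D(fh)$. Therefore $\dim\operatorname{Ext}^1_{kN}(k_x,k_y)\le\rho-2$, and (1) fails. ∎

The Künneth formula for joins turns (1) into the following statement.

**Corollary 6.** *For a regular band monoid $B$ and any field $k$,*
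$$\operatorname{Ext}^n_{kB}(k_x,k_y)\cong\bigoplus_{z\ge x,y}\ \bigoplus_{p+q=n}\tilde H^{q-1}(\mathsf L(y,e_z))\otimes\tilde H^{p-1}(\mathsf R(x,e_z)).$$

**Example.** Take a central real hyperplane arrangement of rank $r$. Its *Janus monoid* [AM] consists of the pairs $(F,F')$ of faces with equal support, with product $(F,F')(G,G')=(FG,G'F')$. It is a regular band, and $\Lambda$ is the lattice of flats, ranked by codimension.

Both of its posets of principal one-sided ideals are isomorphic to the poset of principal right ideals of the face monoid. So $\mathsf R(x,e_z)$ and $\mathsf L(x,e_z)$ are spheres of dimension $\operatorname{rk}z-\operatorname{rk}x-1$ [MSS2]. Hence
$$\dim\operatorname{Ext}^n(k_x,k_y)=\#\{z\ge x\vee y:\ 2\operatorname{rk}z-\operatorname{rk}x-\operatorname{rk}y=n\}.$$
In particular, the Janus algebra has global dimension exactly $2r$ over every field.

## 5. Left regular bands of idempotents

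In this section and the next, $B$ is left regular. We do not assume that $M$ is left duo. Each $\mathscr R$-class of $M$ now contains exactly one idempotent, and the $\mathscr L$-classes of $M$ are the distinct sets $L_{e_x}$, $x\in\Lambda$.

We use Saliola's idempotents [Sa], [MSS2, Theorem 4.2]. These are orthogonal idempotents $\eta_x\in\mathbb ZB$ with sum $1$ such that:

* $e_x\eta_x=\eta_x=\eta_xe_x$;
* $\eta_x-e_x$ is a combination of elements $b$ with $\bar b<x$;
* $b\eta_x=0$ for $b\in B$ unless $\bar b\ge x$.

For an arrow $s$ of $\mathcal G$ with source $x$, put $[s]=\hat s\eta_x$. The next lemma extends [S3, §2].

**Lemma 7.**

1. *The elements $m\eta_x$, with $x\in\Lambda$ and $m\in L_{e_x}$, form a basis of $\mathbb ZM$. Moreover $\mathbb ZM\eta_x\cong\mathbb ZL_{e_x}$.*
2. *The map $s\mapsto[s]$ is a unital ring homomorphism $\mathbb Z\mathcal G\to\mathbb ZM$.*
3. *Multiplication is a bijection $\mathbb ZB\otimes_{\mathbb Z^\Lambda}\mathbb Z\mathcal G\to\mathbb ZM$, where $\mathbb Z^\Lambda$ is the span of the $\eta_x=[1_x]$.*

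*Proof.* (1) Suppose $me_x\notin L_{e_x}$. Choose $b\in B$ with $Mb=Mme_x$. Then $\bar b<x$, so $m\eta_x=me_xb\eta_x=0$. Hence the $|M|$ listed elements span $\mathbb ZM$, and so form a basis. The same vanishing shows that $m\mapsto m\eta_x$ is a module isomorphism $\mathbb ZL_{e_x}\to\mathbb ZM\eta_x$.

(2) Let $s:x\to x'$ be an arrow. If $\bar b<x'$, then $b\hat s\notin L_{e_x}$, so $b[s]=0$. Thus $\eta_{x'}[s]=e_{x'}[s]=[s]$. It follows that $[t][s]=[ts]$ for composable arrows, and that $[t][s]=0$ otherwise.

(3) By Lemma 3, the elements of $L_{e_x}$ are exactly the products $b\hat s$, where $s$ has source $x$ and $b\in B$ maps to the target of $s$. This expression is unique, since $s$ is the image of the element and $b$ is the idempotent in its $\mathscr R$-class. We have $b\hat s\eta_x=(b\eta_{\bar b})[s]$. Now apply part 1 to both $M$ and $B$. ∎

Yoneda products are given by an Alexander–Whitney formula.

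**Proposition 8.** *If $k$ is good, then $C(V)$ is a projective resolution of $V$ for every module $V$. Up to the sign $(-1)^{pq}$, the Yoneda product of cocycles $\varphi:C_p(V)\to W$ and $\psi:C_q(W)\to Z$ is represented by*
$$[I_0,\dots,I_{p+q};v]\longmapsto\psi\big[I_p,\dots,I_{p+q};\ \varphi[I_0,\dots,I_p;v]\big].$$

*Proof.* By Lemma 7, each $kL_e$ is projective. Since $kG_e$ is semisimple, all induced modules are projective. So $C(V)$ is a projective resolution by Lemma 1.

An idempotent generator of $I_p$ fixes $[I_0,\dots,I_p;v]$. Hence $\varphi[I_0,\dots,I_p;v]\in I_pW$. We therefore have $A$-linear maps $\tilde\varphi:C_{p+q}(V)\to C_q(W)$ given by
$$\tilde\varphi[I_0,\dots,I_{p+q};v]=[I_p,\dots,I_{p+q};\varphi[I_0,\dots,I_p;v]].$$
For $q=0$ this lifts $\varphi$. The cocycle condition says
$$\sum_{j\le p}(-1)^j\varphi d_j[I_0,\dots,I_{p+1};v]=(-1)^p\varphi[I_0,\dots,I_p;v].$$
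So the terms with $j\le p$ in $\tilde\varphi d$ add up to $(-1)^pd_0\tilde\varphi$. For $j\ge1$ we have $\tilde\varphi d_{p+j}=d_j\tilde\varphi$. Thus $\tilde\varphi d=(-1)^pd\tilde\varphi$, and the result follows. ∎

## 6. Proof of Theorem C

Let $B$ be CW. We use the following known results.

**(a)** The lattice $\Lambda$ is graded, and $\mathsf R(x,e_y)$ is a sphere of dimension $\operatorname{rk}y-\operatorname{rk}x-1$. The open intervals of $\Lambda$ are Cohen–Macaulay [MSS2, Theorems 6.2 and 7.14]. Hence any two maximal chains of an interval are connected by moves that change one element at a time [Bj, Proposition 11.7].

**(b)** The ring $\mathbb ZB$ is isomorphic to the integral path algebra of the Hasse diagram of $\Lambda$, with arrows $a_{yx}$, modulo the second family of relations in (2) [S4].

**(c)** The algebra $kB$ is Koszul [MSS2, Theorem 7.12].

In (b) we may assume that the vertex $x$ corresponds to $\eta_x$. Indeed, the isomorphism matches the largest nilpotent ideals, and both quotients are $\mathbb Z^\Lambda$. After conjugating by a unit, it sends each vertex $x$ to $\eta_{\tau(x)}$ for some permutation $\tau$. Since $\eta_y\mathbb ZB\eta_x=0$ unless $x\le y$, the permutation $\tau$ preserves order. It is therefore an automorphism of the finite poset $\Lambda$, and we can relabel.

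**Step 1: the relations hold up to sign.** Let $x\lessdot y$. By (a), exactly two elements $b_+,b_-$ of $e_yB$ map to $x$. So $e_y\mathbb ZB\eta_x$ has basis $b_+\eta_x,\ b_-\eta_x$. These two elements have the same nonzero image in the commutative ring $\mathbb Z\Lambda$, whereas $a_{yx}$ has image zero. Also, $a_{yx}$ generates the direct summand $\eta_y\mathbb ZB\eta_x\cong\mathbb Z$ of $\mathbb ZB$. Hence
$$a_{yx}=\pm(b_+-b_-)\eta_x.$$

Let $s:y\to y'$ be an arrow, and put $x'=s\cdot x$ and $t=s|x$. The elements $\hat sb_\pm$ are distinct, lie in $L_{e_x}\cap e_{y'}M$, and map to $t$. By the proof of Lemma 7(3), $\hat sb_\pm=c_\pm\hat t$, where $c_\pm$ are the two elements of $e_{y'}B$ mapping to $x'$. Therefore
$$[s]a_{yx}=\hat sa_{yx}=\pm(c_+-c_-)\eta_{x'}[t]=\varepsilon(s,x)\,a_{y'x'}[s|x]$$
for a unique sign $\varepsilon(s,x)$. Uniqueness gives $\varepsilon(s's,x)=\varepsilon(s',s\cdot x)\,\varepsilon(s,x)$ for composable arrows.

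**Step 2: the signs can be removed.** We twist by an orientation character; compare the degree characters in [CS]. Let $s$ have source $z$. Choose a maximal chain $z_0\lessdot\dots\lessdot z_n=z$ starting at the minimum of $\Lambda$, and put
$$\omega(s)=\prod_{i=1}^n\varepsilon(s|z_i,\,z_{i-1}).$$

We check that this is independent of the chain. Let $[x,w]$ be an interval of length two with $w\le z$. Multiply its relation on the left by $[s|w]$ and on the right by $[(s|x)^{-1}]$. This gives
$$\sum_{x\lessdot y\lessdot w}\varepsilon(s|w,y)\,\varepsilon(s|y,x)\ a_{s\cdot w,\,s\cdot y}\,a_{s\cdot y,\,s\cdot x}=0.$$
The arrow $s$ maps $[x,w]$ isomorphically onto $[s\cdot x,s\cdot w]$. By (b), every linear relation among these paths is a multiple of their sum. So the coefficient is independent of $y$. By (a), $\omega(s)$ is well defined.

The multiplicativity of $\varepsilon$ gives $\omega(s's)=\omega(s')\omega(s)$. For $x\lessdot z$, choosing a chain through $x$ gives $\omega(s)=\varepsilon(s,x)\,\omega(s|x)$. Hence $s\mapsto\omega(s)[s]$ is a homomorphism $\mathbb Z\mathcal G\to\mathbb ZM$ which, together with the $a_{yx}$, satisfies (2).

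**Step 3: there are no further relations.** Let $\mathcal A$ be the ring presented by (2). The first family of relations moves all groupoid elements to the right. So the first map in
$$\mathbb ZB\otimes_{\mathbb Z^\Lambda}\mathbb Z\mathcal G\longrightarrow\mathcal A\longrightarrow\mathbb ZM$$
is surjective. The composite is bijective by Lemma 7(3), since the twist only changes the signs of basis elements. Hence $\mathcal A\cong\mathbb ZM$. This proves part 1.

**Step 4: minimal resolutions.** Let $k$ be good. Grade $A=kM$ using (2), with $\deg a_{yx}=1$. Then $A_0=k\mathcal G$ is semisimple, and $A_{>0}$ is the radical. Regard a $k\mathcal G$-module $V$ as an $A$-module through $A/A_{>0}$. This differs from inflation along $M\to S$ by the twist $\omega$, and it yields all semisimple $A$-modules.

Let $N_n(V)$ be the direct sum of one copy of $V_x$ for each pair $x\le z$ with $\operatorname{rk}z-\operatorname{rk}x=n$. Write the elements of this copy as $(z,v)$. An arrow $s$ with source $z$ sends $(z,v)$ to $(s\cdot z,(s|x)v)$, and other arrows kill it. Put
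$$P_n(V)=A\otimes_{k\mathcal G}N_n(V),\qquad d\big(1\otimes(z,v)\big)=\sum_{x\le y\lessdot z}a_{zy}\otimes(y,v)\quad(v\in V_x).\tag{5}$$
The first relation in (2) shows that $d$ is well defined. Each $P_n(V)$ is projective.

By Lemma 7(3), as a complex of $kB$-modules, $P(V)$ is $\bigoplus_x K^x\otimes_k V_x$. Here
$$K^x_n=\bigoplus_{z\ge x,\ \operatorname{rk}z-\operatorname{rk}x=n}kB\eta_z,$$
and the differential is right multiplication by the $a_{zy}$.

We claim that $K^x$ is the Koszul complex of $k_x$. By (b), the Koszul syzygies from $x$ to $z$ are the combinations of paths whose coefficients agree on chains differing in one element. By (a), they are the multiples of the sum of all paths from $x$ to $z$. Splitting off the last arrow of this sum gives the stated differential, which proves the claim.

By (c) and [BGS, §2.6], $K^x$ resolves $k_x$. So $P(V)$ resolves $V$. Its differentials have degree one. Hence it is minimal and $A$ is Koszul.

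**Step 5: the Yoneda algebra.** Write $P(x)=P(k\mathcal G1_x)$, and give the morphisms in $\mathcal K(x,z)$ degree $\operatorname{rk}z-\operatorname{rk}x$. Then $N_n(k\mathcal G1_x)$ has as a basis the pairs $(z,s)$ with $s\in\mathcal K(x,z)$ of degree $n$. The groupoid acts on them by composition.

For $t\in\mathcal K(x,y)$ of degree $m$, define $A$-linear maps
$$\varphi_t:P_{n+m}(x)\to P_n(y),\qquad 1\otimes(z,s)\longmapsto\sum_{u\in\mathcal K(y,z),\ ut=s}1\otimes(z,u).$$
Both $d\varphi_t$ and $\varphi_td$ send $1\otimes(z,s)$ to $\sum a_{zw}\otimes(w,u)$, summed over $w\lessdot z$ and $u\in\mathcal K(y,w)$ with $ut=s$. So $\varphi_t$ commutes with $d$. Directly from the definition, $\varphi_{t'}\varphi_t=\varphi_{t't}$. We obtain an algebra map
$$k\mathcal K\longrightarrow\operatorname{Ext}^*_A(k\mathcal G,k\mathcal G).$$

By minimality,
$$\operatorname{Ext}^m_A(k\mathcal G1_x,k\mathcal G1_y)=\operatorname{Hom}_{k\mathcal G}\big(N_m(k\mathcal G1_x),\,k\mathcal G1_y\big).$$
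This vanishes unless $m=\operatorname{rk}y-\operatorname{rk}x$. In that degree it equals $\operatorname{Hom}_{kG_y}(k\mathcal K(x,y),kG_y)$. Taking the coefficient of the identity identifies this space with the dual of $k\mathcal K(x,y)$. The classes of the $\varphi_t$ become the dual basis. So the algebra map is an isomorphism, and Theorem C is proved. ∎

**Example.** For Hsiao's monoid $\Sigma_n^G$, the groupoid $\mathcal G$ is the disjoint union of the groups $G^X$ over the set partitions $X$ of $\{1,\dots,n\}$. There is a generator $a_{YX}$ whenever $Y$ is obtained by merging two blocks of $X$. The first relation in (2) reads $g\,a_{YX}=a_{YX}\,\delta(g)$, where $\delta:G^Y\to G^X$ is the diagonal embedding. For every finite group $G$, these relations and the sums of paths of length two present $\mathbb Z\Sigma_n^G$. The algebra $k\Sigma_n^G$ is Koszul whenever $|G|$ is invertible in $k$.
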